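# Local stability of ergodic averages from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_nf$ be the ergodic averages of a linear contraction on a Hilbert space, and let $b_n=\sup_{k\ge n}\|A_kf\|$. By cutting one sum into three blocks and applying the parallelogram law, we show that
$$\|A_mf-A_nf\|^2\le 8\,(b_n^2-b_{6m}^2)\qquad(n\le m).$$
The quantitative mean ergodic theorem of Avigad, Gerhardy and Towsner follows by telescoping, with a better bound. The same argument gives the Jones–Ostrovskii–Rosenblatt variation inequality without spectral theory, and extends it to all contractions on $p$-uniformly convex spaces.

## 1. Introduction

Throughout, $T$ is a linear operator with $\|T\|\le1$ and $f$ is a nonzero vector. The space is a real or complex Hilbert space, except in Section 3. Put
$$S_n=I+T+\dots+T^{n-1},\qquad A_n=\frac{S_n}{n},\qquad b_n=\sup_{k\ge n}\|A_kf\|.$$
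Then $\|f\|=b_1\ge b_2\ge\dots\ge0$. The letter $K$ denotes a function on the positive integers with $K(n)\ge n$.

The sequence $(A_nf)$ converges, but at no uniform rate. The main theorem of Avigad, Gerhardy and Towsner says that one can nevertheless bound how far one must search for a long interval on which it is nearly constant.

**Theorem A** ([AGT, Theorem 2.16]). *Let $K$ be nondecreasing, let $\varepsilon>0$, and put*
$$\rho=\lceil\|f\|/\varepsilon\rceil,\qquad \overline K(i)=i+2^{13}\rho^4K\big((i+1)K(2i\rho)\rho^2\big).$$
*There is an $n$ with $1\le n\le\overline K^{\,2^9\rho^2}(1)$ such that $\|A_mf-A_nf\|\le\varepsilon$ for all $m\in[n,K(n)]$.*

The exponent on $\overline K$ denotes iteration. We deduce Theorem A from the following two statements.

**Theorem 1.** *For $1\le n\le m$,*
$$\|A_mf-A_nf\|^2\le 8\,(b_n^2-b_{6m}^2).$$

**Theorem 2.** *Let $\varepsilon>0$, $n_0=1$ and $n_{i+1}=6K(n_i)$. There is an $i<\lceil 8\|f\|^2/\varepsilon^2\rceil$ such that $\|A_mf-A_nf\|\le\varepsilon$ for all $m,n\in[n_i,K(n_i)]$.*

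### Previous proofs

*Projections.* The proof in [AGT] makes Riesz's projection argument quantitative, through about ten lemmas. Tao [T] proved a related finitary statement for a particular system.

*Convexity.* Kohlenbach and Leuştean [KL] obtained a much shorter proof, valid in uniformly convex spaces, from Garrett Birkhoff's argument [B]. They choose $N$ so that $\|A_Nf\|$ is nearly minimal over a long range, show that $A_Nf$ is almost invariant under many powers of $T^N$, and estimate the error in passing from multiples of $N$ to all indices. In Hilbert space their bound takes about $512\rho^2$ iterations of $n\mapsto2K(16\rho n)$.

Sipoş [S] treats commuting contractions, following Riesz's variant [R] of Birkhoff's argument. He nearly minimizes the norms of the midpoints $\frac12(A_nf+A_mf)$. He then shows that $\|A_Lf\|\le\|w\|+\delta$ when $w$ is a convex combination of iterates of $f$ and $L$ is large in terms of $\delta$ and the number of iterates. Specialized to one operator, this is the simplest earlier elementary proof that I know.

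*Spectral theory.* Jones, Ostrovskii and Rosenblatt [JOR] proved that
$$\sum_j\|A_{t_{j+1}}f-A_{t_j}f\|^2\le625\,\|f\|^2\qquad(t_1<t_2<\cdots).$$
As Avigad and Rute [AR] observed, this gives Theorem A with $O(\rho^2)$ iterations of $K$ itself. The proof uses Sz.-Nagy's dilation theorem, the spectral theorem and a Fourier estimate. Zorin-Kranich [Z, §2] gives a short proof of local stability for multiplication operators, which also needs dilation and spectral theory to reach general contractions.

### What is new

Using convexity and the norms of the averages is Birkhoff's idea. Comparing a long average with a convex combination of iterates is Riesz's, and the restriction to midpoints appears in [S]. In these arguments the ends of a long sum are error terms. They must be made negligible by separating scales in a way that depends on $\varepsilon$.

The new step is to **make both end blocks long**. They are then ergodic sums in their own right, controlled by the same tail supremum $b_n$ as everything else. This removes the error term, the auxiliary tolerances and the choice of a near-minimizer. What remains is one inequality that mentions neither $\varepsilon$ nor $K$. Section 2 is the complete proof of Theorem A, and it uses only the triangle inequality and the parallelogram law.

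The simpler argument also proves more. In Section 3 it gives the inequality of [JOR] with $56$ in place of $625$, and its analogue for every contraction on a $p$-uniformly convex space. Avigad and Rute [AR] proved that analogue when the powers of $T$ are also uniformly bounded below. For general contractions they obtained a bound of $O(\rho^{p+1}\log\rho)$ on the number of $\varepsilon$-fluctuations, which we improve to $O(\rho^p)$. An inequality for contractions along the times $2^{j\ell}$ appears in [ANT, Lemma 3.1]. To my knowledge, Theorem 1 and the Banach space case of Theorem 3 are new.

Section 4 recovers the pointwise theorem and the computable rate of convergence in [AGT].

## 2. The proof

**Proof of Theorem 1.** The midpoint $w=\frac12(A_nf+A_mf)$ is a convex combination $\sum_{r<m}c_rT^rf$, and $\|w\|\le b_n$.

Let $L\ge6m$. For $0\le r<m$, cut $S_Lf$ into consecutive blocks of lengths $m+r$, $L-3m$ and $2m-r$:
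$$S_Lf=S_{m+r}f+T^mS_{L-3m}\,T^rf+T^{L-2m+r}S_{2m-r}f.$$
The two outer blocks each have length at least $n$, and their total length is $3m$. Their sum therefore has norm at most $3m\,b_n$. Average the identity over $r$ with weights $c_r$. The middle block becomes $T^mS_{L-3m}w$, so
$$L\,\|A_Lf\|\le(L-3m)\|w\|+3m\,b_n.$$
Since $\|w\|\le b_n$ and $3m\le L/2$, and $L\ge 6m$ was arbitrary, this gives
$$b_{6m}\le\tfrac12\big(\|w\|+b_n\big).\tag{1}$$
Hence $2b_{6m}^2\le\|w\|^2+b_n^2$. By the parallelogram law,
$$\|A_mf-A_nf\|^2\le4\big(b_n^2-\|w\|^2\big)\le8\big(b_n^2-b_{6m}^2\big).\qquad\square$$

**Proof of Theorem 2.** The numbers $b_{n_i}^2-b_{n_{i+1}}^2$ are nonnegative and sum to at most $\|f\|^2$. So one of the first $\lceil8\|f\|^2/\varepsilon^2\rceil$ of them is at most $\varepsilon^2/8$. For that $i$ and $n_i\le n\le m\le K(n_i)$, Theorem 1 gives
$$\|A_mf-A_nf\|^2\le8\big(b_{n_i}^2-b_{n_{i+1}}^2\big)\le\varepsilon^2.\qquad\square$$

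**Proof of Theorem A.** The function $\overline K$ is nondecreasing, and $\overline K(j)\ge6K(j)\ge j$ for $j\ge1$. The index $i$ from Theorem 2 is less than $8\rho^2$. So $n=n_i$ satisfies $n\le\overline K^{\,i}(1)\le\overline K^{\,2^9\rho^2}(1)$. $\square$

**Remarks.**

1. For isometries, [AGT] proves a sharper bound, with $K(1)$ in place of $K(2i\rho)$ in the definition of $\overline K$. That function also dominates $6K$, so the sharper bound follows in the same way, for all contractions.

2. The argument is finitary. The proof of (1) uses only sums of length at most $L$. In proving Theorem 2 one may therefore replace $b_n$ by $\max_{n\le k\le n_e}\|A_kf\|$, where $e=\lceil8\|f\|^2/\varepsilon^2\rceil$.

3. Convergence of $(A_nf)$ was not assumed. Since $(b_n)$ converges, Theorem 1 shows that $(A_nf)$ is Cauchy, which is the mean ergodic theorem.

## 3. The variation inequality

Let $p\ge2$. In this section $T$ acts on a normed space in which
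$$\|x-y\|^p\le C\Big(b^p-\big\|\tfrac{x+y}2\big\|^p\Big)\qquad\text{whenever }\|x\|,\|y\|\le b.\tag{2}$$
Hilbert spaces satisfy (2) with $p=2$ and $C=4$.

A $p$-uniformly convex space, that is, one with a modulus of uniform convexity of the form $\kappa\varepsilon^p$, satisfies (2) with $C=1/\kappa$. Indeed, after scaling to $b=1$,
$$\big\|\tfrac{x+y}2\big\|^p\le\big\|\tfrac{x+y}2\big\|\le1-\kappa\|x-y\|^p.$$

**Theorem 3.** *Assume (2). For every linear contraction $T$ and all positive integers $t_1<t_2<\cdots$,*
$$\sum_j\|A_{t_{j+1}}f-A_{t_j}f\|^p\le14\,C\,\|f\|^p.$$

**Proof.** The proof of (1) works in any normed space. It uses only that $n\le m$, that $w$ is a convex combination of $f,\dots,T^{m-1}f$, and that $\|w\|\le b_n$.

So let $k\le m$, and let $x,y$ be two such convex combinations of norm at most $b_k$. Their midpoint $w$ satisfies $b_{6m}\le\frac12(\|w\|+b_k)$, and hence $2b_{6m}^p\le\|w\|^p+b_k^p$. By (2),
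$$\|x-y\|^p\le2C\,(b_k^p-b_{6m}^p).\tag{3}$$

For $n<m$ put $h=m-n$ and $k=\min(n,h)$. We have
$$A_mf-A_nf=\frac hm\,\big(T^nA_hf-A_nf\big).$$
Apply (3) to $x=T^nA_hf$ and $y=A_nf$. Writing $d_s=b_s^p-b_{s+1}^p\ge0$ and using $p\ge2$, we obtain
$$\|A_mf-A_nf\|^p\le2C\,\Big(\frac hm\Big)^2\sum_{k\le s<6m}d_s.$$

Now sum over the pairs $(n,m)=(t_j,t_{j+1})$. Since $\sum_sd_s\le\|f\|^p$, it suffices to show that for each fixed $s$, the weights $(h/m)^2$ of the pairs with $k\le s<6m$ add up to at most $7$.

At most one of these pairs has $n<s/6$, because for such a pair $s/6$ lies strictly between $n$ and $m$. Its weight is at most $1$.

The other pairs have $n\ge s/6$. Since $h/m\le\min(1,h/n)=k/n\le s/n$, their weights satisfy
$$\Big(\frac hm\Big)^2\le\frac{sh}{nm}=s\Big(\frac1n-\frac1m\Big).$$
The intervals $[n,m)$ are disjoint and lie in $[s/6,\infty)$, so these weights add up to at most $s\cdot(6/s)=6$. $\square$

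In particular, among pairs of indices $i_1\le j_1\le i_2\le j_2\le\cdots$, at most $14C(\|f\|/\varepsilon)^p$ can satisfy $\|A_{j_u}f-A_{i_u}f\|\ge\varepsilon$. This is the fluctuation bound stated in the introduction.

## 4. Two companion results

### The pointwise theorem

Let $Tf=f\circ\tau$, where $\tau$ preserves a probability measure $\mu$. We use the classical maximal inequality [Kr, Chapter 1]: for $0\le u\in L^1(\mu)$ and $\lambda>0$,
$$\mu\Big\{\sup_mA_mu>\lambda\Big\}\le\|u\|_1/\lambda.$$

**Theorem 4.** *Let $f\in L^2(\mu)$ and $\lambda_1,\lambda_2>0$. Put $\varepsilon=\lambda_1\sqrt{\lambda_2}$ and $\rho=\lceil\|f\|_2/\varepsilon\rceil$, and define*
$$k_0=1,\qquad k_{i+1}=240\rho\,K(3200\rho^2k_i^2),\qquad e=\lceil2^7\|f\|_2^2/\varepsilon^2\rceil.$$
*There is an $n$ with $1\le n\le k_e$ such that*
$$\mu\Big\{\max_{n\le m\le K(n)}|A_mf-A_nf|>\lambda_1\Big\}\le\lambda_2.$$

**Proof.** Apply Theorem 2 with tolerance $\varepsilon/4$ and the function $k\mapsto40\rho K(3200\rho^2k^2)$. It gives an $i<e$ such that, with
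$$k=k_i,\qquad n=3200\rho^2k^2,\qquad M=40\rho K(n),$$
the function $g=A_kf-A_Mf$ has $\|g\|_2\le\varepsilon/4$. Note that $n\le k_{i+1}\le k_e$. For every $m$,
$$A_mf-A_Mf=A_mg+A_m(I-A_k)f-A_M(I-A_m)f.$$

The identity $S_a(I-T^r)=(I-T^a)S_r$, with $S_0=0$, shows that for $1\le c\le d$,
$$|A_a(I-A_c)f|\le F_{a,d}:=\tfrac1a(I+T^a)S_d|f|,\qquad\|F_{a,d}\|_2\le\frac{2d\|f\|_2}a.$$
Thus $|A_mf-A_Mf|\le G+F$ for all $m\in[n,K(n)]$, where
$$G=\sup_m|A_mg|,\qquad F=\Big(\sum_{m\ge n}F_{m,k}^2\Big)^{1/2}+F_{M,K(n)}.$$

Since $\sum_{m\ge n}m^{-2}\le2/n$, each of the two terms of $F$ has $L^2$ norm at most $\varepsilon/20$. Chebyshev's inequality gives $\mu\{F>\lambda_1/6\}\le\frac{9}{25}\lambda_2$. Since $G^2\le\sup_mA_m(|g|^2)$, the maximal inequality gives $\mu\{G>\lambda_1/3\}\le\frac9{16}\lambda_2$.

These two sets have total measure less than $\lambda_2$. Outside them, every $A_mf$ with $m\in[n,K(n)]$ is within $\lambda_1/2$ of $A_Mf$. $\square$

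For nondecreasing $K$, the function iterated here is smaller than the function $i\mapsto i+2^{34}\rho^6K(2^{12}K(1)^3i^2\rho^4)$ of [AGT, §3]. The arXiv version of [AGT] prints the number of iterations as $\lceil2^7\|f\|_2^2/(\lambda_1\sqrt{\lambda_2})\rceil$. This appears to be a misprint, as it is not invariant under rescaling $f$ and $\lambda_1$ together. The pigeonhole step there requires $\lceil2^7\|f\|_2^2/(\lambda_1\lambda_2)^2\rceil$ iterations. Our $e$ is no larger than this in the only nontrivial range, $\lambda_2<1$.

### A computable rate

Return to Hilbert space and let $f^*=\lim_nA_nf$.

**Corollary 5** ([AGT, Theorem 5.2]). *In a separable Hilbert space, a rate of convergence for $(A_nf)$, and hence $f^*$, can be computed from $T$, $f$ and $\|f^*\|$.*

**Proof.** Cutting $S_Lf$ into blocks of length $k$ and a remainder gives $\|A_Lf\|\le\|A_kf\|+k\|f\|/L$. Hence $b_{k^2}\le u_k:=\|A_kf\|+\|f\|/k$. Also $b_{6m}\ge\|f^*\|$ for every $m$. By Theorem 1,
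$$\|A_mf-A_nf\|^2\le8\big(u_k^2-\|f^*\|^2\big)\qquad(m\ge n\ge k^2).$$
The right side is computable from the data and tends to $0$ as $k\to\infty$. Given $\varepsilon$, search over $k$ and over precisions until it is verified to be less than $\varepsilon^2$, and output $k^2$. $\square$
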